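\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fI}{\mathfrak{i}}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\AH}{AH}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title{On class numbers in $p$-adic Lie towers of function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Iwasawa's class number formula does not extend to noncommutative $p$-adic Lie extensions of global function fields. For every uniform pro-$p$ group $G$ whose Lie algebra is neither abelian nor the anisotropic form of $\mathfrak{sl}_2$ over $\Q_p$, we construct $G$-extensions of $\F_p(t)$, ramified at two places, whose Iwasawa module is torsion with $\mu=0$, and in which the $p$-part of the class number grows faster than any prescribed function.

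The construction rests on a realization theorem for the unit root of Frobenius in $p$-group covers of the projective line.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the problem of extending Iwasawa's class number formula to noncommutative $p$-adic Lie extensions. In a $\Z_p$-extension of a number field, the exponent of $p$ in the class number of the $m$-th layer is $\mu p^m+\lambda m+\mathrm{const}$ for large $m$, by Iwasawa, \cite{Iwasawa}. In a $\Z_p^d$-extension it is
\begin{equation}\label{Formula}
\mu p^{dm}+O(mp^{(d-1)m})
\end{equation}
by Cuoco--Monsky, \cite{CuocoMonsky}. For function fields of characteristic $p$, the corresponding results are due to Gold--Kisilevsky, \cite{GoldKisilevsky}, and to Wan, \cite{Wan}, who obtains an exact formula for all $d$ and proposes stability conjectures for $p$-adic Lie towers. For noncommutative groups, the $\mu$-invariant was defined by Howson, \cite{Howson}, and Venjakob, \cite{Venjakob}. Over number fields, Perbet, \cite{Perbet}, proved that \eqref{Formula} holds for the class group \emph{modulo $p^m$} when the Iwasawa module is torsion, and Lei, \cite{Lei}, studied certain metabelian extensions under additional hypotheses. The question whether \eqref{Formula} holds in general for the class group itself has remained open.

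We answer this question for function fields, in the negative. In fact there is no upper bound of any kind in terms of the Galois group, the set of ramified places and the $\mu$-invariant.

To state the results, let $p$ be any prime and let $G$ be a uniform pro-$p$ group of dimension $d$, cf.\ \cite{DDMS}. Write $G_m=G^{p^m}$, so that $[G:G_m]=p^{dm}$, and $\Lambda=\Z_p[[G]]$. We impose the following condition.
\begin{itemize}
\item[$(\ast)$] The Lie algebra $\fg$ of $G$ is not abelian, and is not the Lie algebra of elements of trace zero in the quaternion division algebra over $\Q_p$.
\end{itemize}
It holds for uniform open subgroups of $\mathrm{GL}_n(\Z_p)$ and $\mathrm{SL}_n(\Z_p)$ with $n\geq 2$, of the Heisenberg group, and of $\Z_p\rtimes\Z_p^\times$. If $K_\infty/\F_p(t)$ is a Galois extension with group $G$, we denote by $K_m$ the fixed field of $G_m$, and by $A_m$ the $p$-part of the group of divisor classes of degree zero of $K_m$.

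\begin{thm}\label{Main}
Assume $(\ast)$. There is an integer $m_1$, depending only on $G$, with the following property. For every function $\nu:\N\to\N$, there is a Galois extension $K_\infty/\F_p(t)$ with group $G$, totally ramified at $0$ and $\infty$ and unramified elsewhere, such that:
\begin{enumerate}
\item[{\rm (i)}] One has $\dim_{\F_p}A_m/p\leq p^{(d-1)m}$ for all $m$, and $\varprojlim_m A_m$ is a finitely generated torsion $\Lambda$-module with $\mu=0$.
\item[{\rm (ii)}] One has $|A_m|\geq p^{\nu(m)}$ for all $m\geq m_1$.
\end{enumerate}
\end{thm}

By (i), the groups $A_m/p^m$ do satisfy \eqref{Formula}, with $\mu=0$. Thus the passage to $A_m/p^m$ in estimates of Perbet's type cannot be avoided.

The tower is built one layer at a time, and the arithmetic input is that Frobenius can be prescribed almost freely on each new layer. Let $\Pi$ be the fundamental group of $\operatorname{Spec}\F_p[t^{\pm1}]$. A homomorphism $\rho:\Pi\to P$ to a finite $p$-group is called \emph{totally ramified} if the inertia groups at $0$ and at $\infty$ both surject onto $P$. In Section \ref{SecUnit} we attach to any $\rho$ a conjugacy class in $\Z_p[P]^\times$, whose elements we call the \emph{unit roots} of $\rho$.

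\begin{thm}\label{Realization}
Let $P'\to P$ be a surjection of finite $p$-groups, and let $\rho:\Pi\to P$ be totally ramified, with unit root $u$. Let $u'\in\Z_p[P']$ be any lift of $u$, and let $N\geq1$. Then $\rho$ has a totally ramified lift $\rho':\Pi\to P'$ with a unit root congruent to $u'$ modulo $p^N$.
\end{thm}

If $u'$ has a nonzero fixed vector in some nontrivial irreducible representation of $P'$, then the class number of the field cut out by $\rho'$ is divisible by $p^N$. Since class numbers are finite, such a $u'$ is never realized exactly, and each layer leaves an error which is inherited by all later ones. For commutative $G$ these errors stop the process, as they must by \cite{Wan}. Under $(\ast)$ they can be corrected at every stage with no loss of $p$-adic precision; this is Proposition \ref{Fixed}. The same proposition gives a purely algebraic statement.

\begin{thm}\label{Modules}
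Assume $(\ast)$. For every $\nu:\N\to\N$ there is an $f\in\Lambda\setminus p\Lambda$ such that the coinvariants $(\Lambda/\Lambda f)_{G_m}$ are finite for all $m$, and have order at least $p^{\nu(m)}$ for all $m\geq m_1$.
\end{thm}

\begin{rem}
We do not decide the question for number fields. The proof of Theorem \ref{Realization} uses Artin--Schreier characters of arbitrarily large conductor, which have no counterpart there. Theorem \ref{Modules} does show that \eqref{Formula} cannot follow from the theory of finitely generated torsion $\Lambda$-modules alone. Likewise, we have no control over the genus of $K_m$, and make no claim about towers coming from families of algebraic varieties. Finally, we do not know whether the quaternionic exception in $(\ast)$ is necessary.
\end{rem}

\section{Unit roots}\label{SecUnit}

In this section we set up Dwork's theory, \cite{Dwork}, with coefficients in a group ring. The material is essentially known. The freeness statement below is a form of the equivariant Deuring--Shafarevich formula, cf.\ \cite{Crew}, \cite{Nakajima}, and for the unique unit root of an exponential sum on a torus see \cite{AdolphsonSperber}.

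A \emph{coefficient ring} is a finite associative local ring $R$, with maximal ideal $\mm$ and $R/\mm=\F_p$. The main example is $\Z/p^N[P]$ for a finite $p$-group $P$. Choose $N$ with $p^NR=0$. Let $B$ be the ind-\'etale $\Z/p^N[t^{\pm1}]$-algebra lifting the universal cover of $\operatorname{Spec}\F_p[t^{\pm1}]$. It carries an action of $\Pi$ and a commuting Frobenius lift $\sigma$ with $\sigma(t)=t^p$. We extend both $R$-linearly to $R\otimes B$. The following is the correspondence of \cite[Proposition 4.1.1]{Katz}.

\begin{lem}\label{Dictionary}
Consider the equations
\[
\sigma(Z)=EZ\ ,\qquad \gamma(Z)=Z\rho(\gamma)\quad(\gamma\in\Pi)\ ,
\]
where $Z\in1+\mm\otimes B$, $E\in1+\mm[t^{\pm1}]$, and $\rho:\Pi\to1+\mm$ is a continuous homomorphism. Given $E$, there is a solution $(Z,\rho)$, and $\rho$ is unique up to conjugation. Given $\rho$, there is a solution $(Z,E)$, and $E$ is unique up to $E\mapsto\sigma(g)Eg^{-1}$ with $g\in1+\mm[t^{\pm1}]$.
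\end{lem}

\begin{proof}
By d\'evissage, $(R\otimes B)^{\sigma=1}=R$ and $(R\otimes B)^\Pi=R[t^{\pm1}]$. This gives the uniqueness statements, and shows that in each case it is enough to solve the equation involving the given object. We do this by induction on $|R|$. Let $\mathfrak a\subset\mm$ be an ideal of order $p$, so that $\mathfrak a\mm=\mm\mathfrak a=0$, and lift a solution modulo $\mathfrak a$. The error lies in the central subgroup $1+\mathfrak a\otimes B\cong B/p$. It can be removed because $\sigma-1$ is surjective on $B/p$, respectively because $H^1(\Pi,B/p)=0$.
\end{proof}

In this situation we say that $E$ \emph{represents} $\rho$. Put
\[
E^{(k)}=\sigma^{k-1}(E)\cdots\sigma(E)E=\sigma^k(Z)Z^{-1}\ .
\]
If $a\in\mu_{p^k-1}$ is the Teichm\"uller lift of $\bar a\in\F_{p^k}^\times$, then evaluating at a $\sigma$-equivariant point $B\to W_N(\overline{\F}_p)$ above $a$ shows that
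\begin{equation}\label{Frob}
E^{(k)}(a)\ \text{ is conjugate to }\ \rho(\mathrm{Frob}_{\bar a})\ \text{ in }R\otimes W_N(\overline{\F}_p)\ .
\end{equation}

Let $\psi$ be the $R$-linear operator on $R[t^{\pm1}]$ sending $t^n$ to $t^{n/p}$ if $p\mid n$, and to $0$ otherwise. Then $\psi(\sigma(g)v)=g\psi(v)$. We consider the endomorphism
\[
\Psi(v)=\psi(Ev)
\]
of the right $R$-module $R[t^{\pm1}]$; its iterates are $\Psi^k(v)=\psi^k(E^{(k)}v)$. If the exponents of $E$ lie in $[-M,M]$, then the finite submodule of Laurent polynomials with exponents in $[-M,M]$ is stable under $\Psi$, and every element is moved into it by a power of $\Psi$. Hence there is a Fitting decomposition
\[
R[t^{\pm1}]=V_{\mathrm{bij}}\oplus V_{\mathrm{nil}}\ ,
\]
where $V_{\mathrm{bij}}$ is finite, and $\Psi$ is bijective on $V_{\mathrm{bij}}$ and locally nilpotent on $V_{\mathrm{nil}}$. It is compatible with passage to quotients of $R$. Modulo $\mm$ one has $\Psi=\psi$ and $V_{\mathrm{bij}}=\F_p\cdot1$. Therefore the projective module $V_{\mathrm{bij}}$ is free of rank one.

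\begin{definition}
A \emph{unit root} of $E$, or of $\rho$, is an element $u\in R^\times$ such that $\Psi(\eta)=\eta u$ for some generator $\eta$ of $V_{\mathrm{bij}}$.
\end{definition}

Replacing $E$ by $\sigma(g)Eg^{-1}$ replaces $\Psi$ by $g\Psi g^{-1}$. So the unit roots form one conjugacy class in $R^\times$, which depends only on $\rho$. It surjects onto the corresponding class for any quotient of $R$. For $\rho:\Pi\to P$ we apply this to all $\Z/p^N[P]$, and obtain by compactness a conjugacy class of unit roots in $\Z_p[P]^\times$. If $P$ is trivial, the unit root is $1$.

Given $\eta$, we write the projection of $v$ to $V_{\mathrm{bij}}$ as $\eta\lambda(v)$. Thus $\lambda:R[t^{\pm1}]\to R$ is right $R$-linear, $\lambda(\eta)=1$, and $\lambda(\Psi v)=u\lambda(v)$. Let $\CT$ denote the constant term of a Laurent polynomial. Reducing modulo $\mm$, one sees that $\CT(\eta)$ and $\lambda(1)$ are units.

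\begin{lem}\label{ConstantTerms}
For all large $k$, the element $\CT(E^{(k+1)})\CT(E^{(k)})^{-1}$ is a unit root of $E$.
\end{lem}

\begin{proof}
For large $k$ we have $\CT(E^{(k)})=\CT(\Psi^k1)=\CT(\eta)u^k\lambda(1)$. So the element in question is $\CT(\eta)u\CT(\eta)^{-1}$.
\end{proof}

Now let $\rho:\Pi\to P$ be totally ramified, and let $K_\rho$ be the corresponding extension of $\F_p(t)$. Its field of constants is $\F_p$. For a nontrivial irreducible representation $\tau$ of $P$ over $\overline{\Q}_p$, the Artin $L$-function $L(\tau,T)$ has trivial Euler factors at $0$ and $\infty$. By Weil's theorem it is a polynomial with integral coefficients, and the class number of $K_\rho$ is
\begin{equation}\label{ClassNumber}
h(K_\rho)=\prod_{\tau\neq1}L(\tau,1)^{\dim\tau}\ ,
\end{equation}
cf.\ \cite[Chapters 5 and 9]{Rosen}.

\begin{prop}\label{ClassGroup}
Let $\rho:\Pi\to P$ be totally ramified, with unit root $u\in\Z_p[P]$.
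\begin{enumerate}
\item[{\rm (i)}] The $p$-rank of the class group of $K_\rho$ is at most $\dim\{r\in\F_p[P]\mid ur=r\}$.
\item[{\rm (ii)}] Let $u'\in\Z_p[P]$ be congruent to $u$ modulo $p^N$. If $\tau(u')$ has the eigenvalue $1$ for some irreducible $\tau\neq1$, then $p^N$ divides $h(K_\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), take $R=\F_p[P]$ and $N=1$, and let $B_\rho\subset B$ be the ring of invariants of $\ker\rho$. Extend $\psi$ to $B$ by the formula $C(g\,dt/t)=\psi(g)\,dt/t$, where $C$ is the Cartier operator. If $D$ is a divisor with $pD=\operatorname{div}(g)$, then $dg/g$ is a regular differential fixed by $C$. It vanishes only if $g$ is a $p$-th power, in which case $D$ is principal. This embeds the $p$-torsion of the class group into $B_\rho^{\psi=1}$.

The map $v\mapsto Z^{-1}v$ identifies $R[t^{\pm1}]$ with the set of $y\in R\otimes B$ satisfying $\gamma(y)=\rho(\gamma)^{-1}y$ for all $\gamma$. Taking the coefficient of $1\in P$ identifies this set with $B_\rho$. As $Z^{-1}=\sigma(Z)^{-1}E$, we have $\psi(Z^{-1}v)=Z^{-1}\Psi(v)$. Hence $B_\rho^{\psi=1}$ is isomorphic to $R[t^{\pm1}]^{\Psi=1}=\{\eta r\mid ur=r\}$.

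For (ii), take $R=\Z/p^N[P]$, and let $\eta$ be a generator with $\Psi(\eta)=\eta u$. Realize $\tau$ on a lattice $\mathcal L$ over the ring of integers $\mathcal O$ of a finite extension of $\Q_p$. Lift $E$ to a Laurent polynomial $\tilde E$ over $\Z_p[P]$, and choose $M$ such that the exponents of $\tilde E$ and $\eta$ lie in $[-M,M]$. Let $\tilde\Psi$ be the operator $\psi\circ\tau(\tilde E)$ on $\bigoplus_{|n|\leq M}\mathcal Lt^n$, and put $D(T)=\det(1-T\tilde\Psi)\in\mathcal O[T]$. The diagonal block of $\tilde\Psi^k$ at $t^n$ is the coefficient of $t^{(p^k-1)n}$ in $\tau(\tilde E^{(k)})$, and this coefficient vanishes for $|n|>M$. This gives Dwork's trace formula
\[
(p^k-1)\Tr(\tilde\Psi^k)=\sum_{a\in\mu_{p^k-1}}\Tr\tau(\tilde E^{(k)}(a))\ .
\]
Equivalently, $D(T)/D(pT)$ is the product of the factors $\det(1-T^k\tau(\tilde E^{(k)}(a)))^{-1}$ over all closed points $\bar a$, where $k=\deg\bar a$. By \eqref{Frob}, each factor is congruent modulo $p^N$ to the corresponding Euler factor of $L(\tau,T)$. We obtain a congruence of polynomials
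\[
L(\tau,T)D(pT)\equiv D(T)\mod p^N\ .
\]
Let $v\in\mathcal L$ be a primitive vector fixed by $\tau(u')$. Then $\tau(\eta)v$ is fixed by $\tilde\Psi$ modulo $p^N$, and it is primitive because $\CT(\eta)$ is a unit. Thus $D(1)\equiv0$ modulo $p^N$. As $D(p)$ is a unit, $p^N$ divides $L(\tau,1)$, and we conclude by \eqref{ClassNumber}.
\end{proof}

\section{Prescribing the unit root}

In this section we prove Theorem \ref{Realization}, by twisting an arbitrary lift of $\rho$ by Artin--Schreier characters. To first order, multiplying $E$ by $1+\epsilon t^s$ multiplies the unit root by $1+\epsilon\lambda(t^s\eta)$. We begin by showing that all directions are reached in this way.

\begin{lem}\label{Moments}
Let $\rho:\Pi\to P$ be totally ramified, and $R=\F_p[P]$. Then the elements $\lambda(t^s\eta)$, $s\in\Z$, span $R$ over $\F_p$.
\end{lem}

\begin{proof}
Let $S$ be their span; it contains $\lambda(\eta)=1$. Given $s,s'\in\Z$, choose a large $j$ with $u^j=1$. Then $\lambda\circ\Psi^j=\lambda$ and $\Psi^j(t^{s'}\eta)=\eta\lambda(t^{s'}\eta)$, so that
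\[
\lambda(t^{p^js+s'}\eta)=\lambda\big(t^s\Psi^j(t^{s'}\eta)\big)=\lambda(t^s\eta)\lambda(t^{s'}\eta)\ .
\]
Hence $S$ is a subalgebra. If $S\neq R$, then $S\cap\mm$ does not span $\mm/\mm^2$, so there is a surjection $R\to\F_p[\epsilon]/\epsilon^2$ mapping $S$ into $\F_p$.

We compute over $\F_p[\epsilon]/\epsilon^2$, where the elements $\lambda(t^s\eta)$ do not depend on the choice of $E$ and $\eta$. We may take $E=1+\epsilon\sum_na_nt^n$ with $a_n=0$ for all nonzero multiples $n$ of $p$, and then $\eta=1$. The character $\Pi\to P\to1+\epsilon\F_p$ is nontrivial, hence ramified, so $a_n\neq0$ for some $n$ prime to $p$. Now $\Psi(t^{-n})$ is a multiple of $\epsilon$ with constant term $\epsilon a_n$, and $\lambda\equiv\CT$ modulo $\epsilon$. Therefore $\lambda(t^{-n})=u^{-1}\lambda(\Psi(t^{-n}))=\epsilon a_n$, which does not lie in $\F_p$.
\end{proof}

To reach higher orders, we will use monomials whose exponents satisfy exactly one relation that the constant terms of Lemma \ref{ConstantTerms} can detect. The \emph{weight} of an integer is the least number of terms $\pm p^j$, $j\geq0$, with sum equal to it. The weight is subadditive and submultiplicative. A tuple $(n_1,\ldots,n_r)$ of integers is called \emph{$w$-generic} if there is no relation
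\[
k_0+k_1n_1+\ldots+k_rn_r=0\ ,\qquad(k_1,\ldots,k_r)\neq0\ ,
\]
with integers $k_i$ of weight at most $w$.

\begin{lem}\label{Generic}
For fixed $r$ and $w$, the proportion of $w$-generic tuples in $\{1,\ldots,Q\}^r$ tends to $1$ as $Q\to\infty$.
\end{lem}

\begin{proof}
Put $n_0=1$. A relation is a vanishing sum of at most $W=(r+1)w$ terms $\pm p^jn_i$. Order the terms by $j$, and cut them into blocks wherever two consecutive values of $j$ differ by more than $\log_p(WQ)$. If the second block begins at $j$, then the sum of the first block is divisible by $p^j$ and smaller than $p^j$ in absolute value, so it vanishes. Inductively, all blocks have sum zero. For some block, the coefficients of $n_1,\ldots,n_r$ are not all zero. Dividing it by a power of $p$ gives a relation in which $0\leq j\leq W\log_p(WQ)$ for all terms. There are $O((\log Q)^W)$ such relations, and each holds for at most $Q^{r-1}$ tuples.
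\end{proof}

Let $P'$ be a finite $p$-group, $b\in P'$ a central element of order $p$, and $R=\Z/p^N[P']$. Let
\[
\AH(T)=\exp\Big(\sum_{i\geq0}T^{p^i}/p^i\Big)\in1+T+T^2\Z_p[[T]]
\]
be the Artin--Hasse series. As in \cite{LiuWan}, define $\pi\in(b-1)\Z_p[b]$ by $\AH(\pi)=b$. Then $\pi$ is central and is a unit multiple of $b-1$. In particular it is nilpotent in $R$, and $p\pi\in\pi^2R$ because $b^p=1$. For $n\in\Z$ put
\[
\theta_n=\AH(\pi t^n)\in1+\pi\,\Z/p^N[b][t^{\pm1}]\ .
\]
For $a\in\mu_{p^k-1}$, taking logarithms shows that $\prod_{j<k}\AH(Ta^{p^j})=\AH(T)^{\Tr(a)}$, where $\Tr(a)=\sum_{j<k}a^{p^j}$. Hence $\theta_n^{(k)}(a)=b^{\Tr(a^n)}$. By \eqref{Frob} and Chebotarev's theorem, $\theta_n$ represents the character $\chi_n:\Pi\to\langle b\rangle$ of the cover $y^p-y=t^n$. As $b$ is central, if $E$ represents $\rho':\Pi\to P'$, then $E\theta_n$ represents $\rho'\chi_n$.

\begin{lem}\label{Twist}
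Let $E\in1+\mm[t^{\pm1}]$, with $\eta$, $u$, $\lambda$ as above. Let $c\geq1$ and $f=t^{s_1}+\ldots+t^{s_l}$. There is a $w$ with the following property. Let $(n_{\alpha,i})_{1\leq\alpha\leq l,\,1\leq i<c}$ be $w$-generic, and put
\[
n_{\alpha,c}=s_\alpha-\sum_{i<c}n_{\alpha,i}\ ,\qquad\theta=\prod_{\alpha=1}^l\prod_{i=1}^c\theta_{n_{\alpha,i}}\ .
\]
Then $E\theta$ has a unit root congruent to $u(1+\pi^c\lambda(f\eta))$ modulo $\pi^{c+1}$.
\end{lem}

\begin{proof}
We work over $R/\pi^{c+1}$, and put $E'=E(1+\pi^cf)$. First we show that
\begin{equation}\label{SameCT}
\CT((E\theta)^{(k)})=\CT(E'^{(k)})\qquad\text{for all }k\ .
\end{equation}
Since $E-1$ has coefficients in the nilpotent ideal $\mm$, every exponent of $E^{(k)}$ is a sum of boundedly many terms $p^jn$, with $n$ an exponent of $E$. So these exponents have weight at most some $w_0$ independent of $k$.

We have $(E\theta)^{(k)}=E^{(k)}\theta^{(k)}$. Multiplying out, $\theta^{(k)}$ is a $\Z_p$-linear combination of products of at most $c$ factors $\pi t^{p^jn_{\alpha,i}}$, with $0\leq j<k$ and repetitions allowed. Consider one such product, and let $k_{\alpha,i}\geq0$ be the sum of the numbers $p^j$ over its factors of type $(\alpha,i)$. Its exponent of $t$ is
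\[
\sum_\alpha\sum_{i<c}(k_{\alpha,i}-k_{\alpha,c})\,n_{\alpha,i}+\sum_\alpha k_{\alpha,c}\,s_\alpha\ .
\]
The product can contribute to $\CT(E^{(k)}\theta^{(k)})$ only if this exponent has weight at most $w_0$. Each $k_{\alpha,i}$ has weight at most $c$. So if $w$ is large in terms of $w_0$, $c$ and the $s_\alpha$, genericity forces $k_{\alpha,1}=\ldots=k_{\alpha,c}$ for all $\alpha$. As there are at most $c$ factors, a nonempty contributing product consists of exactly one factor of each type $(\alpha,1),\ldots,(\alpha,c)$ for a single $\alpha$, all with the same $j$. It equals $\pi^ct^{p^js_\alpha}$, and it occurs with coefficient $1$. Thus, in computing the constant term, we may replace $\theta^{(k)}$ by
\[
1+\pi^c\sum_{j<k}\sigma^j(f)=(1+\pi^cf)^{(k)}\ .
\]
This proves \eqref{SameCT}. By Lemma \ref{ConstantTerms}, $E\theta$ and $E'$ have the same unit roots.

It remains to find a unit root of $E'$. Write $f\eta=\eta\lambda(f\eta)+y$ with $y\in V_{\mathrm{nil}}$, and let $y'=\sum_{i\geq1}\Psi^i(y)u^{-i}$. This is a finite sum, and $\Psi(y)+\Psi(y')=y'u$. The operator $\Psi'$ attached to $E'$ sends $\eta'=\eta+\pi^cy'$ to
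\[
\eta u+\pi^c\big(\eta u\lambda(f\eta)+\Psi(y)+\Psi(y')\big)=\eta'\,u(1+\pi^c\lambda(f\eta))\ .
\]
So $\eta'$ lies in the bijective part for $\Psi'$. It generates that part, being nonzero modulo $\mm$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Realization}]
Factor $P'\to P$ into central extensions with kernel of order $p$. It is enough to treat one such extension, since after each step we can change $u'$ by a multiple of $p^N$ so that it lifts the unit root just obtained. So let $P=P'/\langle b\rangle$, with $R$ and $\pi$ as above. Then $R/\pi=\Z/p^N[P]$ and $R/(\pi,p)=\F_p[P]$.

We show by induction on $c\geq1$ that $\rho$ has a lift $\rho_c:\Pi\to P'$ with a unit root $u_c\in R$ congruent to $u'$ modulo $\pi^c$. A lift exists since $H^2(\Pi,\F_p)=0$ by Artin--Schreier theory, and any lift will do for $c=1$. Given $\rho_c$, write $u'=u_c(1+\pi^cr)$ in $R$. Choose $E$ representing $\rho_c$, and $\eta$ with $\Psi(\eta)=\eta u_c$. By Lemma \ref{Moments}, applied to $\rho$, there is a sum of monomials $f$ such that $\lambda(f\eta)\equiv r$ modulo $(\pi,p)$. As $p\pi\in\pi^2R$, this gives $\pi^c\lambda(f\eta)\equiv\pi^cr$ modulo $\pi^{c+1}$. Lemmas \ref{Generic} and \ref{Twist} now provide $\rho_{c+1}$ as a twist of $\rho_c$.

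Take $c$ divisible by $p$ and so large that $\pi^c=0$ in $R$. Then $\rho_c$ has the unit root $u'$ over $R$, and we need only make it totally ramified. Apply Lemma \ref{Twist} once more, with this $c$ and $f=1$; the unit root in $R$ does not change. By Lemma \ref{Generic}, for all large $Q$ we can take $n_1,\ldots,n_{c-1}$ distinct, in $(Q/2,Q]$, and congruent to $1$ modulo $p$. Then $n_c=-\sum_{i<c}n_i$ is also congruent to $1$ modulo $p$. So $\sum_it^{n_i}$ has poles at both $0$ and $\infty$, of orders prime to $p$ and larger than $Q/2$. At either point, the ramification group of upper index $Q/2$ is therefore mapped onto $\langle b\rangle$ by $\chi=\prod_i\chi_{n_i}$, and for large $Q$ it is killed by $\rho_c$. Hence the image of either inertia group under $\rho'=\rho_c\chi$ contains $b$. It also surjects onto $P$, so it is all of $P'$.
\end{proof}

\section{Fixed vectors: The algebraic input}

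From now on $G$ is a uniform group satisfying $(\ast)$, and $\fl\subset\fg$ is its Lie lattice, so that $G_m=\exp(p^m\fl)$. The aim of this section is the following result.

\begin{prop}\label{Fixed}
There is an element $x\in G\setminus G_1$, and for each $m\geq0$ an integer $m^+>m$, with the following property. Every $u\in\Z_p[G/G_m]$ with $u\equiv x$ modulo $p^2$ has a lift $u'\in\Z_p[G/G_{m^+}]$ such that $u'\equiv x$ modulo $p^2$, and $\tau(u')$ has the eigenvalue $1$ for some irreducible representation $\tau\neq1$ of $G/G_{m^+}$.
\end{prop}

What matters is that the congruence for $u'$ is as good as the one for $u$, so that the proposition can be iterated. Condition $(\ast)$ is used only in the next lemma.

\begin{lem}\label{Lie}
There are $X\in\fg$ and $a\in\Q_p$ such that
\[
\Q_pX+(\ad X-a)\,\fI\neq\fI\ ,
\]
where $\fI$ is the ideal of $\fg$ generated by $X$.
\end{lem}

\begin{proof}
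Assume the contrary. Then no $\ad X$ has an eigenvalue $a\in\Q_p^\times$. Indeed, an eigenvector would lie in $\fI$, so that $(\ad X-a)\fI$ would be a proper subspace of $\fI$, and this subspace contains $X$. Next, the case $a=0$ says that $\ad X$ is bijective on $\fI/\Q_pX$. So for every $X$, the generalized kernel of $\ad X$ on $\fI$ is $\Q_pX$.

If $\ad X$ is nilpotent, it follows that $\fI=\Q_pX$. Then $[Y,X]\in\Q_pX$ for all $Y$, and $X$ is central by the first observation. Thus the nilradical of $\fg$ is the center $\mathfrak z$. The radical $\mathfrak r$ satisfies $[\fg,\mathfrak r]\subset\mathfrak z$, so it is nilpotent and equals $\mathfrak z$. Hence $\fg=\mathfrak z\oplus\mathfrak s$ with $\mathfrak s$ semisimple, and $\mathfrak s\neq0$ by $(\ast)$.

Let $X=X'+X''$, where $X'\in\mathfrak z$ is nonzero if $\mathfrak z\neq0$, and $X''\in\mathfrak s$ has a nonzero component in each simple factor. Then $\fI=\Q_pX'\oplus\mathfrak s$. The dimension of the generalized kernel of $\ad X$ on $\fI$ is at least $\dim\Q_pX'$ plus the absolute rank of $\mathfrak s$. Therefore $\mathfrak z=0$ and $\fg$ is a form of $\mathfrak{sl}_2$. It has no nonzero nilpotent elements, so it is the quaternionic form, contradicting $(\ast)$.
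\end{proof}

Fix such an $X$, scaled to lie in $\fl\setminus p\fl$, and put $x=\exp X$. Then $x$ has order $p^m$ in $G/G_m$. Choose a linear form $\xi:\fg\to\Q_p$ with $\xi(\fl)\subset\Z_p$ which vanishes on $\Q_pX+(\ad X-a)\fI$ but not on $\fI$. As $a$ is an eigenvalue of $\ad X$ and $G$ is uniform, $e^a$ is defined and lies in $\Z_p^\times$, and
\begin{equation}\label{Eigen}
\xi(\Ad(x)Y)=e^a\,\xi(Y)\qquad\text{for }Y\in\fI\ .
\end{equation}
Consider the function
\[
F(g)=\xi(\Ad(g)^{-1}X)\ ,
\]
which is a convergent power series in $\log g\in\fl$. We have $F(1)=0$. But $F$ is not identically zero, since the span of $\Ad(G)X$ is $\fI$. Hence $F$ is nonzero on a dense subset of $G$.

\begin{lem}\label{Vector}
For each $m\geq0$ there are an integer $m^+>m$, representatives $g_1,\ldots,g_r$ of $G/G_m$, a representation $V$ of $P=G/G_{m^+}$ over $\overline{\Q}_p$ with $V^P=0$, and a vector $0\neq\delta\in V$, such that
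\[
x\delta=\delta\ ,\qquad p\,g_i\delta\in(x-1)\Z_p[P]\,\delta\quad(i=1,\ldots,r)\ .
\]
\end{lem}

\begin{proof}
Choose the $g_i$ with $F(g_i)\neq0$. Let $k$ be larger than $m$ and than all $v_p(F(g_i))$, and put $m^+=2k$. The map $Y\mapsto\exp(p^kY)$ is a $G$-equivariant group isomorphism $\fl/p^k\fl\cong G_k/G_{2k}$. So, for a root of unity $\zeta$ of order $p^k$, the formula
\[
\chi(\exp(p^kY))=\zeta^{\xi(Y)}
\]
defines a character of $G_k/G_{2k}$. It is nontrivial by the choice of $k$. Let $e_\chi\in\overline{\Q}_p[P]$ be its idempotent, and put
\[
V=\overline{\Q}_p[P]\,e_\chi\ ,\qquad\delta=\sum_{j=0}^{p^{2k}-1}x^je_\chi\ .
\]
Then $V^P=0$ and $x\delta=\delta$. The intersection of $\langle x\rangle$ with $G_k/G_{2k}$ is generated by $x^{p^k}$, and $\chi(x^{p^k})=1$ because $\xi(X)=0$. So the coefficient of $1\in P$ in $\delta$ is a positive rational number, and $\delta\neq0$.

By \eqref{Eigen}, the element $x^{p^k}$ acts on $g_ix^je_\chi$ by the scalar
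\[
\chi(x^{-j}g_i^{-1}x^{p^k}g_ix^j)=\zeta^{e^{-ja}F(g_i)}\ .
\]
This root of unity has order $p^{k-v_p(F(g_i))}>1$, independently of $j$. Hence there is a power $z$ of $x$, depending only on $i$, which acts on each of the vectors $g_ix^je_\chi$ by a primitive $p$-th root of unity. Then $1+z+\ldots+z^{p-1}$ kills $g_i\delta$, and
\[
p\,g_i\delta=\sum_{n=0}^{p-1}(1-z^n)\,g_i\delta\in(x-1)\Z_p[P]\,\delta\ .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Fixed}]
We use the notation of Lemma \ref{Vector}. Let $J$ be the kernel of $\Z_p[P]\to\Z_p[G/G_m]$, so that $\Z_p[P]=J\oplus\bigoplus_i\Z_pg_i$, and let $\beta:\Z_p[P]\to J$ be the projection. By Lemma \ref{Vector} there is a $\Z_p$-linear endomorphism $S$ of $\Z_p[P]$, vanishing on $J$, such that
\begin{equation}\label{Homotopy}
(x-1)S(y)\,\delta=p\,(y-\beta(y))\,\delta\qquad\text{for all }y\in\Z_p[P]\ .
\end{equation}
Lift $u$ to an element $x+p^2y_0\in\Z_p[P]$. By $p$-adic contraction, the equation
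\[
v=1-pS(y_0v)
\]
has a solution $v\in1+p\Z_p[P]$. From $x\delta=\delta$ and \eqref{Homotopy} we get
\[
(x-1)\,v\delta=-p^2\,(y_0v-\beta(y_0v))\,\delta\ .
\]
This says that the nonzero vector $v\delta\in V$ is fixed by
\[
u'=x+p^2y_0-p^2\beta(y_0v)\,v^{-1}\ .
\]
As $J$ is an ideal, $u'$ lifts $u$, and visibly $u'\equiv x$ modulo $p^2$. Since $V^P=0$, some nontrivial irreducible constituent of $V$ has a nonzero vector fixed by $u'$.
\end{proof}

\section{Construction of the tower}

In this section we combine the preceding results. Let $x$ be as in Proposition \ref{Fixed}, and define $m_0=0$ and $m_{i+1}=m_i^+$. This sequence depends only on $G$. Given $\nu$, choose for each $i\geq1$ an integer $N_i\geq2$ with $N_i\geq\nu(m)$ for all $m<m_{i+1}$.

\begin{proof}[Proof of Theorem \ref{Main}]
We construct compatible totally ramified homomorphisms $\rho_i:\Pi\to G/G_{m_i}$ such that $\rho_i$ has a unit root $u_i\equiv x$ modulo $p^2$, and such that $p^{N_i}$ divides $h(K_{\rho_i})$ for $i\geq1$. For $i=0$ the group is trivial, and $u_0=1$ is the image of $x$.

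Suppose that $\rho_i$ has been constructed, and let $u'$ be the lift of $u_i$ given by Proposition \ref{Fixed}. By Theorem \ref{Realization}, $\rho_i$ has a totally ramified lift $\rho_{i+1}$ with a unit root $u_{i+1}\equiv u'$ modulo $p^{N_{i+1}}$. Then $u_{i+1}\equiv x$ modulo $p^2$, and $p^{N_{i+1}}$ divides $h(K_{\rho_{i+1}})$ by Proposition \ref{ClassGroup} (ii).

The limit $\rho:\Pi\to G$ defines an extension $K_\infty$ with the required ramification. If $m_i\leq m<m_{i+1}$ with $i\geq1$, then $h(K_{m_i})$ divides $h(K_m)$ by \eqref{ClassNumber}. Hence $|A_m|\geq p^{N_i}\geq p^{\nu(m)}$, which is (ii).

For every $m$, the homomorphism $\Pi\to G/G_m$ has a unit root congruent to $x$ modulo $p$. As $x$ has order $p^m$ in $G/G_m$, its fixed space in $\F_p[G/G_m]$ has dimension $p^{(d-1)m}$. So Proposition \ref{ClassGroup} (i) gives $\dim A_m/p\leq p^{(d-1)m}$.

It remains to translate this into a statement about $\mathcal X=\varprojlim_mA_m$. The place of $K_m$ above $\infty$ has degree one. So $A_m$ is the Galois group of the maximal unramified abelian $p$-extension of $K_m$ in which this place splits, and $\mathcal X$ is the Galois group of the corresponding extension $L/K_\infty$. In $\operatorname{Gal}(L/K_m)$, a decomposition group at $\infty$ and an inertia group at $0$ each map isomorphically onto $G_m$. The first gives a splitting $\operatorname{Gal}(L/K_m)=\mathcal X\rtimes G_m$. It follows that $A_m$ is the quotient of $\mathcal X_{G_m}$ by the image of the second, which is generated by $d$ elements. Therefore
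\[
\dim(\mathcal X/p)_{G_m}\leq p^{(d-1)m}+d\ .
\]
By Nakayama's lemma, $\mathcal X$ is finitely generated. By the theorem of Harris, \cite{Harris}, in the form given in \cite{BLLS}, a finitely generated $\F_p[[G]]$-module of rank $r$ has $G_m$-coinvariants of dimension $rp^{dm}+O(p^{(d-1)m})$. So $\mathcal X/p$ has rank zero over $\F_p[[G]]$, which means that $\mathcal X$ is torsion with $\mu=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Modules}]
We construct compatible elements $u_i\in\Z_p[G/G_{m_i}]$ such that $u_i\equiv x$ modulo $p^2$ and $u_i-1$ is invertible in $\Q_p[G/G_{m_i}]$. Start with $u_0=1+p^2$. Given $u_i$, let $u'$ be its lift from Proposition \ref{Fixed}. Let $e$ be the central idempotent generating the kernel of $\Q_p[G/G_{m_{i+1}}]\to\Q_p[G/G_{m_i}]$. For all large $n$, the element $u_{i+1}=u'+p^ne$ is an integral lift of $u_i$, it is congruent to $u'$ modulo $p^{N_{i+1}}$, and $u_{i+1}-1$ is invertible over $\Q_p$.

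Right multiplication by $u'-1$ on $\Z_p[G/G_{m_{i+1}}]$ has determinant zero. So right multiplication by $u_{i+1}-1$ has nonzero determinant divisible by $p^{N_{i+1}}$. Let $f=\varprojlim_i(u_i-1)\in\Lambda$. Then $f\equiv x-1\not\equiv0$ modulo $p$, and $(\Lambda/\Lambda f)_{G_{m_i}}$ is finite of order at least $p^{N_i}$ for all $i\geq1$. The transition maps between the coinvariants are surjective, so the assertion follows for all $m$.
\end{proof}

\end{document}
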